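\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Every countable group acts on the pseudo-arc]{Beyond $\Z$: Every countable group and every metrizable profinite group acts on the pseudo-arc}
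\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a locally compact group embeds in the homeomorphism group of the pseudo-arc if and only if it is second countable and totally disconnected. In particular, all countable groups and all metrizable profinite groups act effectively on the pseudo-arc, which answers a question of W.~Lewis. Each of these groups has an action that is free off one fixed point and contains all of its free actions on the Cantor set. For compact groups we determine exactly which Cantor actions extend to the pseudo-arc. We also prove the analogue of Barge's entropy conjecture for all countably infinite amenable groups: every free Cantor action extends to the pseudo-arc with the same entropy, and so every value in $[0,\infty]$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper is about the groups that can act on the pseudo-arc $\Ps$, and about the dynamics of their actions. By a theorem of Bing \cite{Bing51}, $\Ps$ is the only nondegenerate continuum that is both arc-like and hereditarily indecomposable. Here \emph{arc-like} means that there are maps to $[0,1]$ with arbitrarily small fibers, and \emph{hereditarily indecomposable} means that of any two intersecting subcontinua, one contains the other. Groups acting effectively on an arc are very restricted; for instance, a finite one has at most two elements. How much of this rigidity survives in an arc-like continuum is an old problem.

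\begin{question}{\sc (W. Lewis, see \cite{LewisSurvey,LewisOpen})}\label{q:1}
Does every finite group, and more generally every compact zero-dimensional metrizable group, act effectively on the pseudo-arc?
\end{question}

We prove that the answer is yes, and that compactness is not needed. All actions below are jointly continuous.

\begin{theorem}\label{thm:main}
Let $G$ be a second countable, totally disconnected, locally compact group. There is an action of $G$ on $\Ps$ such that
\begin{enumerate}
\item $G$ fixes a point $p$ and acts freely on $\Ps\setminus\{p\}$,
\item every free action of $G$ on a zero-dimensional compact metric space embeds equivariantly in $\Ps$, and
\item the induced map $G\to\Homeo(\Ps)$ is an isomorphism of topological groups onto a closed subgroup.
\end{enumerate}
\end{theorem}

Since $\Ps$ has the fixed point property \cite{Hamilton}, the action in (1) is as close to a free one as possible. The assumptions on $G$ are also sharp among locally compact groups.

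\begin{corollary}\label{cor:lc}
A locally compact group is isomorphic to a topological subgroup of $\Homeo(\Ps)$ if and only if it is second countable and totally disconnected. In particular, $\Homeo(\Ps)$ contains every countable group as a discrete subgroup, and it contains every metrizable profinite group.
\end{corollary}

We say that an action of $G$ on $X$ \emph{extends to the pseudo-arc} if $X$ embeds equivariantly in $\Ps$ for some action of $G$ on $\Ps$. Kennedy \cite{Kennedy} proved that all actions of $\Z$ on the Cantor set extend, and Theorem~\ref{thm:main} gives the same for free actions of the groups above. Freeness cannot simply be dropped. For compact groups we find the exact condition.

\begin{theorem}\label{thm:compact}
An action of a compact group on a zero-dimensional compact metric space extends to the pseudo-arc if and only if the stabilizers of its points are linearly ordered by inclusion.
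\end{theorem}

In 1989 Barge asked whether pseudo-arc homeomorphisms attain all positive values of topological entropy. Boro\'nski, \v Cin\v c and Oprocha \cite{BCO} proved that they do. In view of Corollary~\ref{cor:lc}, the question now makes sense throughout the classical setting of entropy theory.

\begin{question}\label{q:2}
Does every countably infinite amenable group act on the pseudo-arc with any prescribed topological entropy?
\end{question}

The answer is again yes, and one can prescribe a subsystem that carries all of the entropy.

\begin{theorem}\label{thm:entropy}
Let $G$ be a countably infinite amenable group. Every free action of $G$ on a zero-dimensional compact metric space $K$ extends to an action on $\Ps$ that is free off one fixed point and satisfies
$$\htop(\Ps,G)=\htop(K,G).$$
Consequently, for each $r\in[0,\infty]$ the group $G$ has an action on $\Ps$, free off one fixed point, with entropy $r$.
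\end{theorem}

For a single minimal homeomorphism we control every orbit.

\begin{theorem}\label{thm:minimal}
Let $T$ be a minimal homeomorphism of the Cantor set $X$. There is a homeomorphism $H$ of $\Ps$ with a fixed point $p$ such that $\Ps\setminus\{p\}$ is a disjoint union of minimal sets, each conjugate to $(X,T)$. Moreover, $\htop(H)=\htop(T)$.
\end{theorem}

For odometers this is \cite[Theorem 1.4]{BCO}. Minimal Cantor homeomorphisms exist with every entropy, so Theorem~\ref{thm:minimal} also contains the main theorem of \cite{BCO}, of which it gives an independent proof.

\subsection{Symmetries of the pseudo-arc: historic overview}
The pseudo-arc is homogeneous \cite{Bing48}, so the Polish group $\Homeo(\Ps)$ is large. Its topology has been studied since the work of Brechner \cite{Brechner}, and Lewis \cite{LewisConn} showed that it contains no nondegenerate continuum. For recent results on its conjugacy classes see \cite{BM,PS}.

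Producing prescribed subgroups is a different matter, because relations have to hold exactly. Lewis constructed homeomorphisms of every finite period \cite{LewisPeriodic} and actions of $p$-adic groups \cite{LewisGroups}. A detailed version of these constructions for the pseudo-arc is given in \cite[Section 4]{BCO}. To our knowledge, the furthest progress on Question~\ref{q:1} was the case of inverse limits of finite solvable groups (see \cite{LewisSurvey,LewisOpen}), which left the question open already for the alternating group $A_5$. In the opposite direction, Fugate and McLean \cite{FM} proved that a compact group acting on a tree-like continuum has a nonempty connected fixed point set. Theorem~\ref{thm:compact} says that their theorem accounts for all obstructions to extending Cantor actions of compact groups.

\subsection{Work on entropy and on extending Cantor dynamics}
Kennedy's theorem \cite{Kennedy} yields pseudo-arc homeomorphisms of positive entropy, but it gives no upper bound for that entropy. Mouron \cite{Mouron} showed that natural extensions of interval maps can only give the values $0$ and $\infty$ on $\Ps$. Boro\'nski, Clark and Oprocha \cite{BClO} obtained all values on other hereditarily indecomposable continua. The solution of Barge's problem in \cite{BCO} starts from a homeomorphism built out of odometers and adds entropy by the Denjoy--Rees technique of \cite{BCL}. Lifting of Cantor dynamics to fences and to the Lelek fan is studied in \cite{CDV}. All these results concern actions of $\Z$. For general groups one cannot start from odometers, since a group need not have any nontrivial finite quotient.

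\subsection{Description of the main ingredients of the proof}
We keep the framework of Lewis \cite{LewisPeriodic,LewisGroups}. He takes an inverse limit of $n$-ods whose bonding maps commute with the rotation and almost factor through an arc; compare \cite[Claim 4.3]{BCO}. We replace the $n$-od by the cone over a zero-dimensional $G$-space $X$. A bonding map sends the leg over $x$ to a sequence of excursions from the vertex along the legs over $\varphi_1(x),\varphi_2(x),\dots$, where the maps $\varphi_i\colon X\to X$ are equivariant. The difficulty is to make these paths nearly the same for all $x$, up to reparametrization.

For this we index the excursions by the rational numbers, and use each of finitely many maps on a dense set of indices. Seen at a fixed scale, every $x$ then defines a coloring of $\Q$ in which each color is dense. By the back-and-forth argument of Cantor and Skolem \cite{Skolem}, all such colorings are order isomorphic. Finitely many isomorphisms suffice, and they define a locally finite graph on $\Q$. We let the heights of the excursions decrease slowly to zero along this graph. Only finitely many excursions remain, and the error is uniformly small. No amenability is involved, because the error is measured in the supremum norm. This is Lemma~\ref{lem:key}, the main new step.

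It remains to find spaces $X$ with enough equivariant self-maps. We use spaces of proper colorings of $G$. Colorings are a known source of free actions (see the proof of Veech's theorem in \cite{KPT}), and we extend them by a clopen form of the greedy algorithm of \cite{KST}. Entropy is controlled with the clopen Ornstein--Weiss towers of \cite{KS}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:crooked} gives a criterion for an inverse limit of fans to be the pseudo-arc. Section~\ref{sec:technique} contains the general construction and the proof of Theorem~\ref{thm:minimal}. Theorems~\ref{thm:main}, \ref{thm:compact} and~\ref{thm:entropy} are proved in Sections~\ref{sec:main}, \ref{sec:compact} and~\ref{sec:entropy}.

\section{Preliminaries}\label{sec:prelim}

A \emph{compactum} is a nonempty compact metric space, and a \emph{continuum} is a connected compactum, possibly a point. Maps between compacta are continuous, and groups are Hausdorff. We write $N_\eps(A)$ for the closed $\eps$-neighborhood of $A$. A \emph{partition} of a zero-dimensional compactum is a finite partition into nonempty clopen sets, and its \emph{mesh} is the largest diameter of a member. A \emph{$G$-space} is a zero-dimensional compactum with an action of $G$. The group $\Homeo(\Ps)$ carries the topology of uniform convergence.

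Let $X$ be a zero-dimensional compactum, with a metric bounded by $1$. The \emph{fan} $CX$ is obtained from $X\times[0,1]$ by collapsing $X\times\{0\}$ to the \emph{vertex} $v$. Its points are written $[x,t]$, and $t$ is the \emph{height} of $[x,t]$. We use the metric
$$d([x,s],[y,t])=|s-t|+\min\{s,t\}\,d(x,y),$$
which is also bounded by $1$. If $X$ is a $G$-space, then $G$ acts on $CX$ by $g[x,t]=[gx,t]$. The sets $\{[x,t]:0\le t\le 1\}$ are the \emph{legs} of the fan.

A subcontinuum of $CX$ that misses $v$ lies in one leg. A subcontinuum $A$ that contains $v$ meets every leg in an initial segment. Indeed, suppose that $[x,t]\in A$ and $[x,s]\notin A$ with $0<s<t$. Then $A$ misses $V\times\{s\}$ for some clopen neighborhood $V$ of $x$, and $A\cap(V\times[s,1])$ is a nonempty proper clopen subset of $A$.

Suppose now that a countably infinite amenable group $G$ acts on a compactum $Y$. Let $\cM(Y)$ be the weak$^*$ compact set of invariant Borel probability measures. We write $h_\mu$ for the entropy of $\mu\in\cM(Y)$, and $h_\mu(\cQ)$ for its entropy with respect to $\cQ$. We use the following standard facts; see \cite[Chapter 9]{KL} for background.
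\begin{enumerate}
\item[(E1)] $\htop(Y,G)=\sup_{\mu\in\cM(Y)}h_\mu$, and it suffices to take ergodic measures.
\item[(E2)] For a clopen partition $\cQ$ the function $\mu\mapsto h_\mu(\cQ)$ is upper semicontinuous.
\item[(E3)] If each $\cQ_{n+1}$ refines $\cQ_n$ and $\mesh\cQ_n\to0$, then $h_\mu=\lim_n h_\mu(\cQ_n)$.
\item[(E4)] The topological entropy of a finite or countable product of actions is the sum of the entropies of the factors.
\end{enumerate}

\section{Crookedness on fans}\label{sec:crooked}

\begin{definition}
A map $f\colon Y\to Z$ between continua is \emph{$\eps$-crooked} if for all subcontinua $A,B\subset Y$ with $A\cap B\ne\emptyset$ we have
$$f(A)\subset N_\eps(f(B))\quad\text{or}\quad f(B)\subset N_\eps(f(A)).$$
\end{definition}

\begin{definition}
A map $F\colon CY\to CX$ is \emph{$\eps$-narrow} if there are maps $u\colon CY\to[0,1]$ and $\alpha\colon[0,1]\to CX$ such that $u(v)=0$ and
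$$d\big(F(z),\alpha(u(z))\big)<\eps\quad\text{for all } z\in CY.$$
We then say that $u$ and $\alpha$ \emph{witness} the narrowness of $F$.
\end{definition}

The first lemma is classical.

\begin{lem}\label{lem:interval}
For each $\delta>0$ there is a $\delta$-crooked map $c\colon[0,1]\to[0,1]$ with $c(0)=0$ and $c(1)=1$.
\end{lem}

\begin{proof}
Bing's crooked chains \cite{Bing48} (see also \cite{LM}) give a surjection $c$ of $[0,1]$ with the following property: for all $a<b$ there are $a\le s\le t\le b$ with $|c(s)-c(b)|\le\delta$ and $|c(t)-c(a)|\le\delta$. Suppose that two intersecting intervals $I,J$ violate $\delta$-crookedness. Choose $a\in I$ with $c(a)\notin N_\delta(c(J))$ and $b\in J$ with $c(b)\notin N_\delta(c(I))$. By symmetry let $a<b$, and take $s,t$ as above. Then $s\notin I$ and $t\notin J$. As $[a,b]\subset I\cup J$, we get $s\in J$, and so $t\in[s,b]\subset J$, a contradiction. Finally, restrict $c$ to an interval joining a preimage of $0$ to a preimage of $1$, and reparametrize.
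\end{proof}

The condition $u(v)=0$ allows us to make a narrow map crooked by changing only the heights. Such a change preserves equivariance.

\begin{lem}\label{lem:crooked}
Let $F\colon CX\to CX$ be $\eps$-narrow and let $\rho\colon Y\to X$ be a map of zero-dimensional compacta. There is a map $c\colon[0,1]\to[0,1]$ with $c(0)=0$ and $c(1)=1$ such that
$$f\colon CY\to CX,\qquad f[y,t]=F[\rho(y),c(t)],$$
is $\eps$-narrow and $3\eps$-crooked.
\end{lem}

\begin{proof}
Let $u,\alpha$ witness the narrowness of $F$. Choose $\eta>0$ such that $|s-t|\le\eta$ implies $d(\alpha(s),\alpha(t))\le\eps$. Choose $\delta>0$ such that $|s-t|\le\delta$ implies $|u[x,s]-u[x,t]|\le\eta$ for all $x\in X$. Take $c$ from Lemma~\ref{lem:interval} and put $w[y,t]=u[\rho(y),c(t)]$. Then $w$ and $\alpha$ witness that $f$ is $\eps$-narrow. It suffices to show that $w$ is $\eta$-crooked, since then $\alpha\circ w$ is $\eps$-crooked and $f$ is $3\eps$-crooked.

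Let $A,B\subset CY$ be intersecting subcontinua. If both contain $v$, then $w(A)$ and $w(B)$ are subintervals of $[0,1]$ containing $0$, so they are nested. Hence we may assume that $v\notin B$. Then $B=\{[y,t]:t\in J\}$ for some $y\in Y$ and some interval $J$. The set $I=\{t:[y,t]\in A\}$ is an interval that meets $J$.

If $c(J)\subset N_\delta(c(I))$, then $w(B)\subset N_\eta(w(A))$. Otherwise $c(I)\subset N_\delta(c(J))$, and so
\begin{equation}\label{eq:leg}
w[y,t]\in N_\eta(w(B))\quad\text{for all }t\in I.
\end{equation}
If $v\notin A$, then $A$ lies in the leg over $y$, and \eqref{eq:leg} says that $w(A)\subset N_\eta(w(B))$. If $v\in A$, then $0\in I$. In this case $w(A)=[0,a]$ for some $a$, and \eqref{eq:leg} gives $w(B)=[b',b]$ with $b'\le\eta$. If $b\le a$, then $w(B)\subset w(A)$. If $b>a$, then $w(A)\subset N_\eta(w(B))$.
\end{proof}

The next criterion is a variant of one due to Brown \cite{Brown}. Consider maps $f_n\colon CX_{n+1}\to CX_n$ for $n\ge1$. Put $f_{k,n}=f_k\circ\dots\circ f_{n-1}$ for $k<n$, and $f_{n,n}=\id$. We call $\eps_n>0$ \emph{admissible} if for all $a,b\in CX_n$
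$$d(a,b)\le3\eps_n\ \Longrightarrow\ d(f_{k,n}(a),f_{k,n}(b))\le2^{-n}\ \text{ for }1\le k\le n.$$
This condition involves only $f_1,\dots,f_{n-1}$, so an admissible $\eps_n$ can be chosen before $f_n$. We give the inverse limit the metric $d(z,z')=\sum_{k\ge1}2^{-k}d(z_k,z'_k)$. For admissible $\eps_n$ we then have
\begin{equation}\label{eq:adm}
d(z_n,z'_n)\le3\eps_n\ \Longrightarrow\ d(z,z')\le2^{1-n}.
\end{equation}

\begin{lem}\label{lem:criterion}
Suppose that each $f_n$ is $\eps_n$-narrow and $3\eps_n$-crooked, with $\eps_n$ admissible. If $Z=\varprojlim(CX_n,f_n)$ has more than one point, then it is a pseudo-arc.
\end{lem}

\begin{proof}
The space $Z$ is a continuum. Let $u_n,\alpha_n$ witness the narrowness of $f_n$. If $u_n(z_{n+1})=u_n(z'_{n+1})$, then $d(z_n,z'_n)<2\eps_n$. By \eqref{eq:adm}, the fibers of the map $z\mapsto u_n(z_{n+1})$ have diameter at most $2^{1-n}$. Thus $Z$ is arc-like.

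Let $A,B\subset Z$ be intersecting subcontinua. Apply the crookedness of $f_n$ to their projections to $CX_{n+1}$. By \eqref{eq:adm} we get $A\subset N_{2^{1-n}}(B)$ or $B\subset N_{2^{1-n}}(A)$. One of these alternatives holds for infinitely many $n$, so $A\subset B$ or $B\subset A$. Now Bing's characterization \cite{Bing51} applies.
\end{proof}

\section{The back-and-forth technique}\label{sec:technique}

\subsection{Narrow maps}
Let $A$ be a nonempty finite set. A function $\kappa\colon\Q\to A$ is a \emph{dense coloring} if $\kappa^{-1}(a)$ is dense in $\Q$ for every $a\in A$. Such colorings clearly exist.

\begin{lem}[Skolem \cite{Skolem}]\label{lem:skolem}
For any dense colorings $\kappa,\kappa'\colon\Q\to A$ there is an increasing bijection $\theta\colon\Q\to\Q$ with $\kappa\circ\theta=\kappa'$.
\end{lem}

\begin{proof}
Every open interval contains all colors of both colorings. Hence a finite increasing partial map that respects the colors can be extended so as to include any given rational in its domain, or in its range. Enumerate $\Q$ and alternate these two steps.
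\end{proof}

Let $X,Y$ be zero-dimensional compacta and let $\cQ$ be a partition of $X$. A family $\Phi$ of maps $Y\to X$ \emph{fills} $\cQ$ if for all $y\in Y$ and $Q\in\cQ$ there is $\varphi\in\Phi$ with $\varphi(y)\in Q$. A \emph{$\Phi$-map} is a map $F\colon CY\to CX$ of the form
$$F[y,t]=[\varphi_t(y),\tau(t)],$$
where $\varphi_t\in\Phi$ and $\tau(t)\in[0,1]$ do not depend on $y$, and $\tau(0)=0$. If $X,Y$ are $G$-spaces and the members of $\Phi$ are equivariant, then every $\Phi$-map is equivariant.

\begin{lem}\label{lem:key}
Let $\Phi$ be a finite family of maps $Y\to X$ that fills a partition $\cQ$ with $\mesh\cQ<\eps$. Then there is an $\eps$-narrow $\Phi$-map $F\colon CY\to CX$, with witnesses $u$ and $\alpha$, such that
\begin{enumerate}
\item for each $\varphi\in\Phi$ there is $t_\varphi\in(0,1)$ with $F[y,t_\varphi]=[\varphi(y),1]$ for all $y\in Y$,
\item $\alpha(0)=\alpha(1)=v$, and $F[y,1]=v$ and $u[y,1]=1$ for all $y\in Y$.
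\end{enumerate}
\end{lem}

\begin{proof}
Fix a positive integer $\ell$ with $\mesh\cQ+1/\ell<\eps$.

\emph{Step 1: matching.} Let $\Sigma$ be the finite set of surjections $\Phi\to\cQ$. For $y\in Y$ and $\varphi\in\Phi$, let $\sigma_y(\varphi)$ be the member of $\cQ$ that contains $\varphi(y)$. Since $\Phi$ fills $\cQ$, we have $\sigma_y\in\Sigma$. Since $\cQ$ consists of clopen sets, $y\mapsto\sigma_y$ is locally constant.

Choose dense colorings $\lambda\colon\Q\to\Phi$ and $\kappa\colon\Q\to\cQ$, and write $\lambda_q$ for the map $\lambda(q)$. For each $\sigma\in\Sigma$ the coloring $\sigma\circ\lambda$ is dense. Lemma~\ref{lem:skolem} gives an increasing bijection $\theta_\sigma$ of $\Q$ with $\kappa\circ\theta_\sigma=\sigma\circ\lambda$. Thus
\begin{equation}\label{eq:match}
\lambda_q(y)\in\kappa(\theta_{\sigma_y}(q))\quad\text{for all }q\in\Q,\ y\in Y.
\end{equation}

\emph{Step 2: heights.} Let $\Gamma$ be the graph on $\Q$ in which $q$ is joined to $\theta_\sigma(q)$ for all $q\in\Q$ and $\sigma\in\Sigma$. Every vertex has at most $2|\Sigma|$ neighbors. Choose a finite set $D\subset\Q$ with $\lambda(D)=\Phi$, and put
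$$\beta(q)=\max\Big\{0,\ 1-\frac{\dist_\Gamma(q,D)}{\ell}\Big\},$$
with $\beta(q)=0$ if the distance is infinite. Then $\beta=1$ on $D$, the set $E=\{q:\beta(q)>0\}$ is finite, and
\begin{equation}\label{eq:slow}
|\beta(\theta_\sigma(q))-\beta(q)|\le1/\ell\quad\text{for all }q\in\Q,\ \sigma\in\Sigma.
\end{equation}

\emph{Step 3: the maps.} Let $E'=E\cup\bigcup_{\sigma\in\Sigma}\theta_\sigma(E)$. Choose pairwise disjoint nondegenerate closed intervals $I_q\subset(0,1)$, $q\in E'$, arranged in the order of their indices. Let $\Lambda_q\colon I_q\to[0,1]$ be the tent function, equal to $0$ at the endpoints, equal to $1$ at the midpoint, and affine on both halves. Pick a point $x_Q$ in each $Q\in\cQ$. For $q\in E$ and $t\in I_q$ put
$$F[y,t]=[\lambda_q(y),\,\beta(q)\Lambda_q(t)],\qquad \alpha(t)=[x_{\kappa(q)},\,\beta(q)\Lambda_q(t)].$$
For all other $t$ put $F[y,t]=\alpha(t)=v$. Both maps are continuous, and $F$ is a $\Phi$-map. To get (1), take $q\in D$ with $\lambda_q=\varphi$ and let $t_\varphi$ be the midpoint of $I_q$.

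Since $\theta_\sigma$ is increasing, there is an increasing homeomorphism $u_\sigma$ of $[0,1]$ that maps $I_q$ affinely onto $I_{\theta_\sigma(q)}$ for every $q\in E$. Put $u[y,t]=u_{\sigma_y}(t)$. This is a continuous function on $CY$, we have $u(v)=0$, and (2) holds.

\emph{Step 4: the estimate.} Fix $y$ and $t$, and write $\sigma=\sigma_y$ and $t'=u_\sigma(t)$. We must show that $d(F[y,t],\alpha(t'))<\eps$.

Suppose first that $t\in I_q$ with $q\in E$, and put $q'=\theta_\sigma(q)$. Then $t'\in I_{q'}$ and $\Lambda_{q'}(t')=\Lambda_q(t)$, so
$$\alpha(t')=[x_{\kappa(q')},\,\beta(q')\Lambda_q(t)].$$
This formula also holds if $q'\notin E$, as both sides are then $v$. By \eqref{eq:match}, the points $\lambda_q(y)$ and $x_{\kappa(q')}$ lie in the same member of $\cQ$. Together with \eqref{eq:slow} this gives $d(F[y,t],\alpha(t'))\le1/\ell+\mesh\cQ<\eps$.

Suppose next that $t$ lies in no $I_q$ with $q\in E$. Then $F[y,t]=v$. If $\alpha(t')\neq v$, then $t'\in I_{q'}$ for some $q'\in E$. The point $q=\theta_\sigma^{-1}(q')$ is not in $E$, since otherwise $t\in u_\sigma^{-1}(I_{q'})=I_q$. Hence $\beta(q)=0$, and \eqref{eq:slow} gives $d(v,\alpha(t'))\le\beta(q')\le1/\ell<\eps$.
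\end{proof}

\subsection{The general construction}
A family $\E$ of equivariant self-maps of a $G$-space $X$ is \emph{rich} if $\{\varphi(x):\varphi\in\E\}$ is dense in $X$ for every $x\in X$. In the next theorem $G$ is any topological group. The dependence of the families on $n$ and $\cQ$ is used only in Section~\ref{sec:entropy}.

\begin{theorem}\label{thm:general}
Let $X$ be a $G$-space and let $K\subset X$ be nonempty, closed and invariant. Suppose that for each $n\ge1$ and each partition $\cQ$ of $X$ we are given a rich family $\E_n(\cQ)$, some member of which is the identity on $K$. Then there are partitions $\cQ_n$ of $X$ and an action of $G$ on $\Ps$ with a fixed point $p$, such that the following hold.
\begin{enumerate}[(a)]
\item $K$ embeds equivariantly in $\Ps\setminus\{p\}$.
\item There is a $G$-invariant map from $\Ps$ to a compactum, one of whose fibers is $\{p\}$. We call its other nonempty fibers \emph{layers}.
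\item Each layer $Z$ is conjugate to an inverse limit $\varprojlim_{n\ge m}(X,\varphi_n)$, for some $m\geq 1$ and $\varphi_n\in\E_n(\cQ_n)$. If $\zeta_n\colon Z\to X$ are the projections, so that $\zeta_n=\varphi_n\circ\zeta_{n+1}$, then the partitions $\zeta_n^{-1}(\cQ_n)$ form a refining sequence with mesh tending to $0$.
\end{enumerate}
If $G$ acts freely on $X$, then it acts freely on $\Ps\setminus\{p\}$.
\end{theorem}

\begin{proof}
We choose partitions $\cQ_n$, finite families $\Phi_n$ and maps $f_n\colon CX\to CX$ recursively. At step $n$ choose an admissible $\eps_n$, and a partition $\cQ_n$ with $\mesh\cQ_n<\eps_n$. If $n>1$, we require that $\cQ_n$ refines $\varphi^{-1}(\cQ_{n-1})$ for every $\varphi\in\Phi_{n-1}$.

By richness, for each $Q\in\cQ_n$ the open sets $\varphi^{-1}(Q)$ with $\varphi\in\E_n(\cQ_n)$ cover $X$. By compactness, some finite family $\Phi_n\subset\E_n(\cQ_n)$ fills $\cQ_n$. We include in $\Phi_n$ a map $\psi\in\E_n(\cQ_n)$ that is the identity on $K$. Let $F$ be given by Lemma~\ref{lem:key}. The map $[x,t]\mapsto F[x,t_\psi t]$ is again an $\eps_n$-narrow $\Phi_n$-map. Applying Lemma~\ref{lem:crooked} to it with $\rho=\id$, we obtain an $\eps_n$-narrow and $3\eps_n$-crooked $\Phi_n$-map
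$$f_n[x,t]=[\varphi_{n,t}(x),\tau_n(t)]$$
such that $f_n[x,1]=[x,1]$ for all $x\in K$. This completes step $n$.

The maps $f_n$ are equivariant, so $G$ acts coordinatewise on $\varprojlim(CX,f_n)$. The point $p=(v,v,\dots)$ is fixed, and $x\mapsto([x,1],[x,1],\dots)$ embeds $K$ equivariantly in the complement of $p$. By Lemma~\ref{lem:criterion} the inverse limit is a pseudo-arc, which we identify with $\Ps$. This proves (a).

For (b), send $z\in\Ps$ to the sequence of heights of its coordinates. Let $Z$ be a nonempty fiber over a sequence $(t_n)\ne0$, and let $m$ be the least index with $t_m>0$. Since $t_n=\tau_n(t_{n+1})$ and $\tau_n(0)=0$, we have $t_n>0$ for all $n\ge m$. Put $\varphi_n=\varphi_{n,t_{n+1}}$. A point of $Z$ is determined by its coordinates $z_n=[x_n,t_n]$ with $n\ge m$, and these are subject only to $x_n=\varphi_n(x_{n+1})$. This gives the conjugacy in (c), with $\zeta_n(z)=x_n$. The partitions $\zeta_n^{-1}(\cQ_n)$ form a refining sequence by the choice of $\cQ_n$, and their mesh is at most $2^{1-n}$ by \eqref{eq:adm}.

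Finally, each layer maps equivariantly into $X$, which gives the assertion about freeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By minimality, the family $\{T^k:k\in\Z\}$ is rich. Apply Theorem~\ref{thm:general} with $G=\Z$, with $K=X$, and with every $\E_n(\cQ)$ equal to this family. The bonding maps in (c) are equivariant homeomorphisms, so every layer is conjugate to $(X,T)$. By (b), each ergodic measure is carried by $\{p\}$ or by one layer. Hence the entropies are equal by (E1).
\end{proof}

\begin{remark}
The same proof applies to any action of $G$ on $X$ that commutes with a minimal action of some group, for example to any minimal action of an abelian group. In all these cases $\Ps\setminus\{p\}$ is a disjoint union of copies of the $G$-space $X$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem is obvious for the trivial group, since $\Ps$ contains a Cantor set. So let $G$ be nontrivial. We construct a free $G$-space that contains all free $G$-spaces and has a rich family of self-maps.

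\subsection{Colorings}
By van Dantzig's theorem, the identity of $G$ has a countable neighborhood base consisting of compact open subgroups. Fix such a base; if $G$ is discrete, use only the trivial subgroup. A \emph{constraint} is a pair $(U,S)$, where $U$ is in this base and
$$S=UgU\cup Ug^{-1}U\quad\text{for some }g\notin U.$$
There are countably many constraints. The set $S$ is compact and disjoint from $U$, and $S=S^{-1}=US=SU$. It is a union of finitely many cosets $Us$, and we denote their number by $m=m(U,S)\geq 1$.

Let $Y$ be a $G$-space and let $A\subset Y$ be closed and $U$-invariant. A \emph{$(U,S)$-coloring} of $A$ is a continuous $U$-invariant function $\chi\colon A\to\{0,\dots,m\}$ such that
$$\chi(sy)\ne\chi(y)\quad\text{whenever }s\in S\text{ and }y,sy\in A.$$

\begin{lem}\label{lem:extend}
If $G$ acts freely on $Y$, then every $(U,S)$-coloring of a closed $U$-invariant set $A\subset Y$, possibly empty, extends to a $(U,S)$-coloring of $Y$.
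\end{lem}

\begin{proof}
If $B$ is clopen, then $UB$ and $SB$ are compact and open, hence clopen. It follows that disjoint closed $U$-invariant sets can be separated by clopen $U$-invariant sets.

Call a set $B\subset Y$ \emph{independent} if it is $U$-invariant and $SB\cap B=\emptyset$. Every closed independent set $C$ lies in a clopen independent set. Indeed, choose a clopen $U$-invariant set $B\supset C$ disjoint from $SC$. As $S$ is symmetric, $C$ misses $SB$, and so $B\setminus SB$ is as required.

Let $\chi$ be the given coloring. The sets $\chi^{-1}(i)$ are closed, independent and pairwise disjoint. Enlarge them to pairwise disjoint clopen independent sets $B_i$, and give $B_i$ the color $i$. By freeness, each orbit $Uy$ is independent. By compactness, we can therefore split $Y\setminus\bigcup_iB_i$ into disjoint clopen independent sets $W_1,\dots,W_r$.

We color $W_1,\dots,W_r$ in this order. A point $y\in W_k$ receives the least color that has not been used on $Sy$ at earlier stages. Such a color exists, because $Sy$ consists of $m$ orbits $Us_1y,\dots,Us_my$ and there are $m+1$ colors. The new color is $U$-invariant because $SU=S$. It is locally constant in $y$, because the set colored earlier is clopen and its coloring is continuous. Finally, $W_k$ is independent and $S$ is symmetric, so points $y$ and $sy$ never receive the same color.
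\end{proof}

Let $\Omega(U,S)$ be the set of functions $\omega\colon G\to\{0,\dots,m\}$ such that
$$\omega(uk)=\omega(k)\quad\text{and}\quad\omega(sk)\ne\omega(k)\qquad\text{for all }k\in G,\ u\in U,\ s\in S.$$
These are the proper colorings of the countable graph on the cosets $Uk$ in which $Uk$ is joined to the $m$ cosets contained in $Sk$. They form a closed subset of $\{0,\dots,m\}^{U\backslash G}$. Coloring the vertices one at a time, we see that $\Omega(U,S)$ is nonempty, and that
\begin{equation}\label{eq:separate}
\text{for each }g\notin U\text{ there is }\omega\in\Omega(U,S)\text{ with }\omega(1)=0\text{ and }\omega(g)=1.
\end{equation}
The group acts on $\Omega(U,S)$ by $(g\omega)(k)=\omega(kg)$. This action is continuous, because $g\mapsto Ukg$ is locally constant for each $k$.

Let $(U_j,S_j)$, $j\ge1$, be a list in which every constraint occurs infinitely often, and put
$$\Omega=\prod_{j\ge1}\Omega(U_j,S_j).$$
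This is a $G$-space. If $Y$ is any $G$-space and $\chi_j$ is a $(U_j,S_j)$-coloring of $Y$ for each $j$, then the formula
\begin{equation}\label{eq:code}
\varphi(y)_j(k)=\chi_j(ky)
\end{equation}
defines an equivariant map $\varphi\colon Y\to\Omega$. For $Y=\Omega$, the \emph{tautological colorings} $\omega\mapsto\omega_j(1)$ define the identity.

\begin{lem}\label{lem:omega}
The $G$-space $\Omega$ has the following properties.
\begin{enumerate}
\item The action on $\Omega$ is free.
\item Every free $G$-space embeds equivariantly in $\Omega$.
\item The family of all equivariant maps $\Omega\to\Omega$ is rich.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $g\ne1$ lies in some $S_j$. For every $\omega\in\Omega$ we then have $(g\omega)_j(1)=\omega_j(g)\ne\omega_j(1)$.

(2) Let $Y$ be a free $G$-space and let $x\ne y$ be points of $Y$. Choose a constraint $(U,S)$ with $U$ so small that $y\notin Ux$. Give $Ux$ the color $0$ and $Uy$ the color $1$. By Lemma~\ref{lem:extend} this extends to a coloring of $Y$. The complement of the diagonal in $Y\times Y$ is Lindel\"of, so countably many colorings suffice to separate all pairs of points. As each constraint is listed infinitely often, we can assign these colorings to distinct indices $j$. For the remaining indices take any colorings of $Y$, which exist by Lemma~\ref{lem:extend}. The map \eqref{eq:code} is then injective.

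(3) Let $y,\xi\in\Omega$ and let $L\subset G$ be finite. For each $j$ define $\chi_j$ on $U_jLy$ by
$$\chi_j(ky)=\xi_j(k),\qquad k\in U_jL.$$
By freeness, this is well defined and satisfies the inequalities required of a coloring. Its domain is a finite union of compact $U_j$-orbits, and it is constant on each of them, so it is a $(U_j,S_j)$-coloring. Extend it to $\Omega$ by Lemma~\ref{lem:extend}. The map \eqref{eq:code} satisfies $\varphi(y)_j(k)=\xi_j(k)$ for all $j$ and all $k\in L$. So $\varphi(y)$ can be placed in any neighborhood of $\xi$.
\end{proof}

\subsection{The action on the pseudo-arc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $K=X=\Omega$, taking for each $\E_n(\cQ)$ the family of all equivariant self-maps. By Lemma~\ref{lem:omega}, the resulting action satisfies (1) and (2).

The induced homomorphism $G\to\Homeo(\Ps)$ is continuous and injective. Suppose that the images of elements $g_i\in G$ converge to the identity, and fix $j$. The convergence is uniform on the copy of $\Omega$ in $\Ps$. So for large $i$ we have $\omega_j(g_i)=(g_i\omega)_j(1)=\omega_j(1)$ for all $\omega\in\Omega$. By \eqref{eq:separate}, $g_i\in U_j$ for these $i$. The subgroups $U_j$ form a neighborhood base at the identity, so $g_i\to1$. Hence the homomorphism is a topological embedding. Its image is a locally compact subgroup, and is therefore closed.
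\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
Sufficiency is Theorem~\ref{thm:main}(3). Conversely, let $G$ be a locally compact subgroup of the Polish group $\Homeo(\Ps)$. Then $G$ is second countable. By a theorem of Gleason \cite{Gleason}, a nontrivial connected locally compact group contains an arc. An arc in $G$, evaluated at a suitable point, would give a nonconstant path in $\Ps$. But $\Ps$ contains no arc. So the identity component of $G$ is trivial.
\end{proof}

\begin{remark}
Let $G_1,G_2,\dots$ be nontrivial groups as in Theorem~\ref{thm:main}, with spaces $\Omega_1,\Omega_2,\dots$ as above. The group $\prod_iG_i$ acts on $\prod_i\Omega_i$, and products of equivariant maps form a rich family. The same argument therefore embeds $\prod_iG_i$ in $\Homeo(\Ps)$. In particular, $\Homeo(\Ps)$ contains every inverse limit of a sequence of countable groups. We do not know whether it contains the group of all permutations of $\mathbb{N}$.
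\end{remark}

\section{Proof of Theorem~\ref{thm:compact}}\label{sec:compact}

In this section $G$ is compact, and $G_x$ denotes the stabilizer of $x$. We call a $G$-space \emph{nested} if the stabilizers of its points are linearly ordered by inclusion. Finite spaces carry the discrete metric.

\begin{lem}\label{lem:finite}
Every nested $G$-space $X$ is conjugate to the inverse limit of a sequence of finite nested $G$-spaces with equivariant bonding maps.
\end{lem}

\begin{proof}
A clopen subset of $X$ has an open stabilizer, and hence finitely many translates. So every partition has an \emph{invariant} refinement, that is, one whose members are permuted by $G$. It suffices to show that every invariant partition $\cQ$ has an invariant refinement which is nested as a finite $G$-space. A refining sequence of such partitions with mesh tending to $0$ then has inverse limit $X$.

Let $U$ be the kernel of the action on $\cQ$. It is an open normal subgroup. Fix $x\in X$ and put $H=UG_x$. The closed set $Ux$ is $H$-invariant and lies in one member $Q$ of $\cQ$. Its translates $gUx$ with $g\notin H$ are finite in number and disjoint from it. Choose a clopen set $B$ with $Ux\subset B\subset Q$ that misses these translates. Intersecting the finitely many $H$-translates of $B$, we may assume that $B$ is $H$-invariant. Then
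$$B_x=B\setminus\bigcup_{g\notin H}gB$$
is an $H$-invariant clopen neighborhood of $x$, and $gB_x\cap B_x=\emptyset$ for $g\notin H$.

Choose $x_1,\dots,x_r$ such that the clopen invariant sets $GB_{x_i}$ cover $X$, and put $B_i=B_{x_i}\setminus\bigcup_{l<i}GB_{x_l}$. The translates of the nonempty sets $B_i$ form an invariant partition that refines $\cQ$. The stabilizer of its member $gB_i$ is $UG_{gx_i}$. These groups are linearly ordered, because $X$ is nested.
\end{proof}

\begin{lem}\label{lem:nested}
Let $A$ be a finite nested $G$-space and let $\eps>0$. There is an equivariant $\eps$-narrow map $F\colon CA\to CA$ that fixes $v$ and all the points $[a,1]$.
\end{lem}

\begin{proof}
Points of one orbit have comparable stabilizers of the same finite index, so they have the same stabilizer. List the orbits as $O_1,\dots,O_k$ so that their stabilizers satisfy $H_1\supset\dots\supset H_k$. Put $Y_j=O_j\cup\dots\cup O_k$, and let $\Phi_j$ be the set of all equivariant maps $Y_j\to O_j$. All stabilizers in $Y_j$ are contained in $H_j$. Hence such a map can be prescribed arbitrarily at one point of each orbit. So $\Phi_j$ fills the partition of $O_j$ into points, and some member of $\Phi_j$ is the identity on $O_j$.

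Lemma~\ref{lem:key} gives equivariant $\eps$-narrow maps $F_j\colon CY_j\to CO_j\subset CA$, with witnesses $u_j,\alpha_j$. Define $\alpha\colon[0,k]\to CA$ by $\alpha(j-1+t)=\alpha_j(t)$ for $t\in[0,1]$. For $a\in O_i$ define $\gamma_a\colon[0,i]\to CA$ and $w_a\colon[0,i]\to[0,k]$ by
$$\gamma_a(j-1+t)=F_j[a,t],\qquad w_a(j-1+t)=j-1+u_j[a,t],$$
where $1\le j\le i$ and $t\in[0,1]$. These maps are well defined and continuous by Lemma~\ref{lem:key}(2). We have $\gamma_{ga}=g\gamma_a$, and $\gamma_a$ is at distance less than $\eps$ from $\alpha\circ w_a$ at every point.

By Lemma~\ref{lem:key}(1), applied to $F_i$, there is $s_i\in(i-1,i)$ with $\gamma_a(s_i)=[a,1]$ for all $a\in O_i$. Put $F[a,t]=\gamma_a(s_it)$ for $a\in O_i$. This map is equivariant and fixes the required points. Its narrowness is witnessed by $[a,t]\mapsto w_a(s_it)/k$ and $t\mapsto\alpha(kt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
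Let $X$ be nested, and write $X=\varprojlim(X_n,\rho_n)$ as in Lemma~\ref{lem:finite}. We define equivariant maps $f_n\colon CX_{n+1}\to CX_n$ recursively. Choose an admissible $\eps_n$. Take an $\eps_n$-narrow map of $CX_n$ from Lemma~\ref{lem:nested}, and let $f_n$ be obtained from it by Lemma~\ref{lem:crooked} with $\rho=\rho_n$. Then $f_n(v)=v$ and $f_n[a,1]=[\rho_n(a),1]$. So $\varprojlim(CX_n,f_n)$ contains an equivariant copy of $X$, as well as the point $(v,v,\dots)$. It is a pseudo-arc by Lemma~\ref{lem:criterion}.

Conversely, let $G$ act on $\Ps$ and let $x,y\in\Ps$. By the theorem of Fugate and McLean \cite{FM}, the fixed point set of a compact group of homeomorphisms of a tree-like continuum is a nonempty continuum. Thus $\Fix(G_x)$ and $\Fix(G_y)$ are subcontinua of $\Ps$, and both contain the nonempty set $\Fix(G)$. By hereditary indecomposability one contains the other, say $\Fix(G_x)\subset\Fix(G_y)$. Then $x\in\Fix(G_y)$, that is, $G_y\subset G_x$.
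\end{proof}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

Let $G$ be a countably infinite amenable group, and let $\Omega$ be the space from Section~\ref{sec:main}. All the groups $U_j$ are now trivial and all the sets $S_j$ are finite, so we speak simply of $S_j$-colorings. By Lemma~\ref{lem:omega}(2), we may regard the given free $G$-space $K$ as a subset of $\Omega$.

We need the following form of the Ornstein--Weiss tower theorem. It is \cite[Theorem 3.13]{KS}, whose proof gives clopen towers, combined with \cite[Proposition 3.3]{KS}.

\begin{theorem}\label{thm:towers}
Let $Y$ be a free $G$-space, let $M\subset G$ be finite and let $\delta>0$. There are finitely many clopen sets $V_i\subset Y$ and finite sets $T_i\subset G$ such that
\begin{enumerate}
\item the sets $tV_i$, taken over all $i$ and all $t\in T_i$, are pairwise disjoint,
\item $|\{t\in T_i:Mt\subset T_i\}|\ge(1-\delta)|T_i|$ for each $i$, and
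\item $\mu(\bigcup_iT_iV_i)\ge1-\delta$ for every $\mu\in\cM(Y)$.
\end{enumerate}
\end{theorem}

The next lemma says that richness survives if we require our maps to push all invariant measures close to $K$.

\begin{lem}\label{lem:push}
Let $O$ be a clopen neighborhood of $K$ in $\Omega$ and let $\delta\in(0,1)$. Let $\E$ be the family of equivariant maps $\varphi\colon\Omega\to\Omega$ such that
$$\mu(\varphi^{-1}(O))\ge1-\delta\quad\text{for all }\mu\in\cM(\Omega).$$
Then $\E$ is rich, and some member of $\E$ is the identity on $K$.
\end{lem}

\begin{proof}
Since $O$ is clopen, there are a finite set $J$ of indices and a nonempty finite set $L\subset G$ such that membership of $\omega$ in $O$ depends only on the values $\omega_j(k)$ with $j\in J$ and $k\in L$.

\emph{Step 1: a map that is the identity on $K$.} Apply Theorem~\ref{thm:towers} to $\Omega$, with $M=L\cup\bigcup_{j\in J}S_jL$ and with $\delta/4$ in place of $\delta$. Put
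$$T_i'=\{t\in T_i:S_jt\subset T_i\text{ for all }j\in J\},\qquad A=\bigcup_iT_i'V_i.$$
A nonempty closed subset of a zero-dimensional compactum is a retract of it. Let $R\colon\Omega\to K$ be a retraction; it need not be equivariant. For $j\in J$ define $\chi_j$ on the clopen set $A$ by
$$\chi_j(ty)=R(y)_j(t),\qquad y\in V_i,\ t\in T'_i.$$
This is an $S_j$-coloring. Indeed, let $y\in V_i$, $t\in T'_i$ and $s\in S_j$, and suppose that $sty\in A$. Since $st\in T_i$, Theorem~\ref{thm:towers}(1) forces $st\in T'_i$. Hence $\chi_j(sty)=R(y)_j(st)\ne R(y)_j(t)$.

If $ty\in K$, then $y\in K$ and $R(y)=y$. So on $A\cap K$ the function $\chi_j$ agrees with the tautological coloring, and the two combine to a continuous function on $A\cup K$. This function is an $S_j$-coloring: as $K$ is invariant, two points of $A\cup K$ in the same orbit lie both in $K$ or both in $A$. Extend it to an $S_j$-coloring $\chi_j$ of $\Omega$ by Lemma~\ref{lem:extend}. For $j\notin J$ let $\chi_j$ be the tautological coloring. The map $\psi$ that these colorings define by \eqref{eq:code} is the identity on $K$.

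Let $y\in V_i$ and $t\in T_i$, and suppose that $Mt\subset T_i$. Then $Lt\subset T'_i$. So for $j\in J$ and $k\in L$ we have
$$\psi(ty)_j(k)=\chi_j(kty)=R(y)_j(kt)=(tR(y))_j(k).$$
As $tR(y)\in K\subset O$, this gives $\psi(ty)\in O$. By Theorem~\ref{thm:towers} we conclude that
\begin{equation}\label{eq:half}
\mu(\psi^{-1}(O))\ge(1-\delta/4)^2\ge1-\delta/2\quad\text{for all }\mu\in\cM(\Omega).
\end{equation}
In particular, $\psi\in\E$.

\emph{Step 2: richness.} Let $y,\xi\in\Omega$, let $J'$ be a finite set of indices, and let $L'\subset G$ be finite. We look for $\varphi\in\E$ such that $\varphi(y)_j(k)=\xi_j(k)$ for all $j\in J'$ and $k\in L'$.

Since $G$ is infinite and acts freely, each point of $\Omega$ has clopen neighborhoods with arbitrarily many pairwise disjoint translates. Hence the finite set $L'y\cup\bigcup_{j\in J'}S_jL'y$ has a clopen neighborhood $B$ with
$$\mu(B)\le\frac{\delta}{2|L|}\quad\text{for all }\mu\in\cM(\Omega).$$
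For $j\in J'$ let $\chi'_j=\chi_j$ on $\Omega\setminus B$, and let $\chi'_j(ky)=\xi_j(k)$ for $k\in L'$. Since $S_jL'y\subset B$, this is an $S_j$-coloring of $(\Omega\setminus B)\cup L'y$. Extend it to $\Omega$ by Lemma~\ref{lem:extend}. For $j\notin J'$ put $\chi'_j=\chi_j$.

Let $\varphi$ be the map defined by the colorings $\chi'_j$. Then $\varphi(y)$ has the required coordinates. If $Lz\cap B=\emptyset$, then $\varphi(z)_j(k)=\psi(z)_j(k)$ for all $j$ and all $k\in L$. Thus $\varphi^{-1}(O)\supset\psi^{-1}(O)\setminus L^{-1}B$, and \eqref{eq:half} shows that $\varphi\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $h=\htop(K,G)$. If $h=\infty$, the action from Theorem~\ref{thm:main} is as required. So let $h<\infty$.

Fix $n\ge1$ and a partition $\cQ$ of $\Omega$. We claim that there are a clopen neighborhood $O$ of $K$ and $\delta\in(0,1)$ such that for all $\nu\in\cM(\Omega)$
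\begin{equation}\label{eq:usc}
\nu(O)\ge1-\delta\ \Longrightarrow\ h_\nu(\cQ)<h+1/n.
\end{equation}
Suppose not. Take clopen sets $O_i$ decreasing to $K$, and invariant measures $\nu_i$ with $\nu_i(O_i)\to1$ and $h_{\nu_i}(\cQ)\ge h+1/n$. A weak$^*$ limit point $\nu$ of the $\nu_i$ is carried by $K$, and $h_\nu(\cQ)\ge h+1/n$ by (E2). This contradicts (E1) for $K$, and the claim follows.

Let $\E_n(\cQ)$ be the family that Lemma~\ref{lem:push} associates with this $O$ and $\delta$. Apply Theorem~\ref{thm:general} to these families, with $X=\Omega$. We obtain an action on $\Ps$ that contains $K$ and is free off $p$. In particular, $\htop(\Ps,G)\ge h$.

Let $\mu$ be an ergodic measure on $\Ps$. By Theorem~\ref{thm:general}(b), it is either the point mass at $p$, which has entropy $0$, or it is carried by a layer. In the second case we use the notation of Theorem~\ref{thm:general}(c) and put $\mu_n=(\zeta_n)_*\mu\in\cM(\Omega)$. Then $\mu_n=(\varphi_n)_*\mu_{n+1}$ with $\varphi_n\in\E_n(\cQ_n)$. By the definition of this family and by \eqref{eq:usc}, we have $h_{\mu_n}(\cQ_n)<h+1/n$. Now (E3) gives
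$$h_\mu=\lim_{n\to\infty}h_\mu(\zeta_n^{-1}(\cQ_n))=\lim_{n\to\infty}h_{\mu_n}(\cQ_n)\le h.$$
Hence $\htop(\Ps,G)=h$ by (E1).

It remains to recall why there is a free $G$-space of any entropy $r\in[0,\infty]$. For $r=0$ this is a theorem of Downarowicz, Huczek and Zhang \cite{DHZ}; let $K_0$ be such a space. For a finite set $L\subset G$ with $|L|\ge2$, let $X_L\subset\{0,1\}^G$ be the subshift formed by the indicator functions of those sets $A\subset G$ for which the sets $La$, $a\in A$, are pairwise disjoint.

Every finite set $T\subset G$ contains such a set $A$ with $|A|\ge|T|/|L|^2$, namely any maximal one, and all subsets of $A$ qualify as well. So $\htop(X_L,G)\ge|L|^{-2}\log2>0$. On the other hand, every invariant measure on $X_L$ gives the symbol $1$ probability at most $1/|L|$. So $\htop(X_L,G)\to0$ as $|L|\to\infty$, by (E1). It follows that each $r\in(0,\infty]$ is the sum of a series $\sum_i\htop(X_{L_i},G)$. By (E4), the free $G$-space $K_0\times\prod_iX_{L_i}$ has entropy $r$.
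\end{proof}

\end{document}
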